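\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\ssupp}{\mathit{ss}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Arboreal expansions by bump functions]{Arboreal expansions of Legendrian singularities\\ by sums of bump functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nadler's theorem that a Legendrian singularity deforms to an arboreal Legendrian with the same microlocal sheaves. The sheets of the deformation are level sets of sums of bump functions, one for each stratum. The arboreal normal forms can be read off from this formula, and the invariance of microlocal sheaves is checked one stalk at a time.
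\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nadler \cite{N} proved that a Legendrian singularity can be deformed to a Legendrian with arboreal singularities without changing its microlocal sheaves. Combined with \cite{Narb}, this describes those sheaves by modules over trees. Here we give a short proof, which uses the definitions of \cite{N} but none of its results.

\subsection{Main results}

Let $\pi:S^*M\to M$ be the cosphere bundle of a manifold. A \emph{Legendrian subvariety} is a closed Whitney stratified subset of $S^*M$, of pure dimension $\dim M-1$, with isotropic strata. A \emph{Legendrian singularity} is a germ of one. We keep the standing hypotheses of \cite{N} on its front, recalled in Sect.~\ref{s prelim}, and we take $M$ to be a small open ball over which the germ is represented.

Fix a field $k$. For a closed set $\Theta\subset S^*X$, write $\Sh_\Theta$ for sheaves with singular support in $\Theta$, and $\mu\Sh_\Theta$ for microlocal sheaves supported on $\Theta$. We regard both as sheaves of dg categories on $X$. The \emph{Hamiltonian reduction} of $\Theta\subset S^*(M\times\R)$ at $t$ is
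\[
\Theta_t=\{(q,[\xi]) : (q,t,[\xi+\tau\,dt])\in\Theta\text{ for some }\tau\}.
\]

\begin{thm}\label{thm main}
Let $\Lambda\subset S^*M$ be a Legendrian singularity, or any Legendrian satisfying the hypotheses of Sect.~\ref{s prelim}. There is a Legendrian subvariety of $S^*(M\times\R_{>0})$ whose closure $\tilde\Lambda\subset S^*(M\times\R)$ has the following properties.
\begin{enumerate}
\item The part of $\tilde\Lambda$ over $t=0$ is $\Lambda\times\{t=\tau=0\}$. In particular $\tilde\Lambda_0=\Lambda$.
\item For $t>0$, the reductions $\tilde\Lambda_t$ are arboreal Legendrian subvarieties. Any two are identified by a contactomorphism of neighborhoods.
\item The deformation is non-characteristic: for each $t\geq0$, restriction is an equivalence
\[
\mu\Sh_{\tilde\Lambda}(M\times\R_{\geq0})\xrightarrow{\ \sim\ }\mu\Sh_{\tilde\Lambda_t}(M).
\]
The same is true for $\Sh$. Both statements hold with or without constructibility.
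\end{enumerate}
\end{thm}

Sections over a closed set always mean germs along it. For this purpose the family in (3) is prolonged to $t<0$ by the constant family $\Lambda$.

\begin{remark}
The proof in \cite{N} establishes three statements: an expansion of $\Lambda$ is arboreal, has the same sheaves as $\Lambda$, and has the same microlocal sheaves. Theorem~\ref{thm main} gives all three, for a modified expansion. It also supplies the family $\tilde\Lambda$, which enters the definition of a deformation in \cite{N} but is not constructed there.

That definition asks the total space to satisfy Whitney's conditions along $t=0$ as well. We prove this for subanalytic singularities in the appendix. For merely smooth stratifications it is proved neither here nor in \cite{N}, and neither argument uses it.
\end{remark}

\subsection{Sketch of arguments}

To each stratum $\Lambda_i$ we attach a bump function $\chi_i$, supported in a thin tube around its front. The expansion is formed from the hypersurfaces
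\[
\Sigma_j=\Big\{\sum_{i\leq j}\chi_i=1\Big\},
\]
where $i\leq j$ means $\Lambda_i\subset\ol{\Lambda}_j$. For a plane curve, these are an oval around the singular point and, for each branch, the same oval with a finger pushed out along that branch. One hypersurface leaves another where a new bump function becomes positive, which is exactly how the arboreal models are defined.

The ovals are flat, with their centers below the strata. Their upper sides therefore have codirections close to $\Lambda$. After holes are cut in the undersides, the Legendrians converge to $\Lambda$ in $S^*M$. Convergence keeps different codirections apart, so microlocal sheaves can be compared at one codirection at a time. There, both before and after the deformation, they are determined by sheaves on the link of the stratum, and induction applies.

This removes most of the apparatus of \cite{N}. We need no control data, families of lines or almost retraction, no rectilinear model or global smoothing, no corners indexed by leafy trees, and no isotopies to prove orthogonality of codirections.

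\subsection{Earlier work}

Several ideas come from \cite{N}: one sphere bundle for each stratum of $\Lambda$, radii chosen in sequence, removal of the undersides, and recovery of a sheaf that vanishes below the front by pushforward from outside a tube. Ganatra--Pardon--Shende \cite{GPS} deduce the transversality of thin tubes directly from Whitney's conditions, and use involutivity to remove pieces of a singular support. We do both. Lemma~\ref{lem tube}(4) is a variant of Bekka's condition (c) \cite{Bekka}. Joining surfaces by adding bump functions is an old device in computer graphics \cite{Blinn}.

Zhou \cite{Zhou} proves invariance of sheaves for isotopies that extend to Liouville hypersurfaces. Nadler--Shende \cite{NS} prove that nearby cycles are fully faithful for gapped families. We follow them in taking limits by nearby cycles, but do not need their theorems. Starkston \cite{St} and \'Alvarez-Gavela--Eliashberg--Nadler \cite{AGEN} treat the different, global problem of finding arboreal skeleta of Weinstein manifolds.

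\subsection{Summary of sections}

Sects.~\ref{s prelim} and~\ref{s arb} fix the hypotheses and the local models. Sect.~\ref{s exp} constructs $\tilde\Lambda$ and proves parts (1) and (2) of the theorem. Sect.~\ref{s inv} proves part (3). The appendix treats subanalytic data.

\section{Preliminaries}\label{s prelim}

Let $\Lambda\subset S^*M$ be closed. We assume its front $H=\pi(\Lambda)$ has a Whitney stratification with finitely many connected strata, all of positive codimension. We count $M\setminus H$ as one more stratum, and assume the following.
\begin{itemize}
\item[(A1)] $\Lambda$ is a finite disjoint union of the images $\Lambda_j$, $j\in I$, of smooth sections $\lambda_j:Y_j\to S^*_{Y_j}M$. Each $Y_j$ is a stratum of $H$, and the $Y_j$ need not be distinct.
\item[(A2)] The projection $\pi$ is injective on each closure $\ol\Lambda_j$.
\item[(A3)] There is a smooth proper function $\varphi:M\to\R_{\geq0}$ which is a submersion on every stratum wherever $\varphi\geq1$.
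\end{itemize}

These hold for a Legendrian singularity in the setup of \cite[Sect.~5.1]{N}. Property (A1) is part of that setup. The strata there are also locally connected at the points of their closures. The limits of $\lambda_j$ at such a point thus form a finite connected set, which gives (A2). Property (A3) holds on a small ball because small spheres are transverse to the strata.

Write $i\leq j$ if $\Lambda_i\subset\ol\Lambda_j$. By (A2), $\ol\Lambda_j$ is a continuous section over $\ol Y_j$, so it contains exactly one $\Lambda_i$ over each stratum of $\ol Y_j$. Hence
\begin{equation}\label{eq order}
i,l\leq j\ \text{ and }\ Y_i\subset\ol Y_l\quad\Longrightarrow\quad i\leq l .
\end{equation}
We fix a Riemannian metric on $M$ to measure distances, and put $\partial Y=\ol Y\setminus Y$.

\section{Arboreal singularities}\label{s arb}

Let $\chi(s)=e^{1+1/s}$ for $s<0$, and $\chi(s)=0$ for $s\geq0$. This function is smooth, with $\chi(-1)=1$ and $s^2\chi'(s)=-\chi(s)$.

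Let $\cT$ be a rooted tree, ordered so that its root $o$ is the minimum. On $\R^\cT$, define
\begin{equation}\label{eq model}
h_l=x_o-\sum_{o<l'\leq l}\chi(x_{l'}),\qquad
\Lambda_\cT=\bigcup_{l\in\cT}\{(x,[dh_l]):h_l(x)=0\}.
\end{equation}
The germ of $\Lambda_\cT$ over the origin is the \emph{arboreal singularity} of $\cT$. Indeed, \cite[Sect.~4.3.2]{N} defines it by $h_o=x_o$ and $h_l=f(h_{\hat l},x_l)$, where $\hat l$ is the parent of $l$. We have made the permitted choice $f(x_1,x_2)=x_1-\chi(x_2)$ near the origin.

An arboreal Legendrian in \cite{N} may also have singularities indexed by trees with marked leaves. We need only the simplest, a single marked vertex, whose model is a half-line. Thus our Legendrians will be locally of the form $\Lambda_\cT\times\R^d$, or else smooth with boundary.

\section{Expansion algorithm}\label{s exp}

\subsection{Tubes}

For each $j\in I$, choose a tubular neighborhood $\pi_j:T_j\to Y_j$. We take it to be a disc bundle of variable radius, closed in $M\setminus\partial Y_j$. If the tubes are thin enough, then $T_j$ meets only strata whose closures contain $Y_j$, and $T_i\cap T_j=\emptyset$ unless one of $Y_i,Y_j$ lies in the closure of the other.

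On $T_j$, let $r$ be the fiberwise norm, and let $z$ be the fiberwise linear function of norm one given by $\lambda_j$. We call $\{|z|=r\}$ the \emph{axis}. For a function $\omega(r)>0$ to be chosen, put
\[
R=\sqrt{z^2+\omega(r)^2},\qquad \beta_j=-z/R,\qquad \rho_j=\sqrt{2R+z}
\]
on $T_j\setminus Y_j$, and put $\rho_j=0$ on $Y_j$.

\begin{lemma}\label{lem tube}
For a suitable $\omega$, and after shrinking $T_j$, the following hold.
\begin{enumerate}
\item In each fiber, the small level sets of $\rho_j$ are spheres shrinking to the origin. The region $\beta_j>1/4$ meets each in a connected cap containing its point on the negative axis.
\item If $l>j$, then $\beta_j<1/4$ on $Y_l\cap T_j$.
\item If $q\to y\in Y_j$ with $\beta_j(q)\leq1/4$, then $|d\rho_j|\to\infty$ and $[d\rho_j]\to\lambda_j(y)$.
\item Let $q_n\to y\in Y_j$ within a stratum $X\neq Y_j$. Given $v\in T_yY_j$ and $c\in\R$, there are $v_n\in T_{q_n}X$ with $v_n\to v$ and $d\rho_j(v_n)\to c$. If $|\beta_j(q_n)|\leq1/2$, the same holds with the hyperplane $\ker d\beta_j$ in place of $T_{q_n}X$.
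\item The map $(\pi_j,\rho_j)$ is a submersion on every stratum of $T_j\setminus Y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the horizontal distribution of a connection preserving $r$ and $z$, and let $\nu$ be the radial vector field with $dr(\nu)=1$. For $q$ in a stratum $X\neq Y_j$, let $m(q)$ be the largest distance from a unit vector of $D_q\oplus\R\nu_q$ to $T_qX$. If $X=Y_l$ for some $l>j$, add $|z|/r$ to $m(q)$.

Whitney's conditions give $m(q)\to0$ as $q\to y\in Y_j$. For the added term, note that $z/r=dz(\nu)$, and that $T_qY_l$ is annihilated by $\lambda_l(q)$, which tends to $[dz]$. Shrink $T_j$ so that $m\leq1/(Q\circ\pi_j)$ for some proper function $Q:Y_j\to[1,\infty)$. The convergence is then uniform: $m\leq\bar m(r)$, where $\bar m(r)\to0$ as $r\to0$.

Choose $\omega$ smooth, convex and strictly increasing, with $\omega(0^+)=\omega'(0^+)=0$, such that
\[
\omega(r)/r\geq\sqrt{\bar m(r)+r}\quad\text{for small }r .
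\]
This holds whenever $\omega'$ tends to zero slowly enough. Put $\sigma=\rho_j^2=R(2-\beta_j)$. Since $r\omega'\geq\omega$, we have
\begin{equation}\label{eq sigma}
d\sigma=(1-2\beta_j)\,dz+2(\omega/R)\,\omega'\,dr,\qquad r\,d\sigma(\nu)\geq\sigma\geq\omega .
\end{equation}

Thus $\rho_j$ increases along rays. The functions $(\sigma,\beta_j)$ are coordinates on the half-plane of pairs $(z,\omega)$, so on each sphere $\beta_j$ has no critical point off the axis. It is close to $1$ on the negative axis and to $-1$ on the positive axis. This proves (1). Part (2) follows from $|\beta_j|\leq|z|/\omega\leq\sqrt{\bar m}$, and (3) from \eqref{eq sigma}.

For (4), choose $\tilde v_n\in D_{q_n}$ tending to $v$. Choose $v_n',\nu_n'\in T_{q_n}X$ within $O(\bar m)$ of $\tilde v_n$ and $\nu_{q_n}$. The form $d\sigma$ is bounded and annihilates $D$. So $d\sigma(v_n')=O(\bar m)$, and $d\sigma(\nu_n')\geq\sigma/(2r)$ for large $n$. The solution of $d\rho_j(v_n'+s_n\nu_n')=c$ therefore satisfies
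\[
s_n=O(r/\sqrt\omega+\bar m r/\omega)\longrightarrow0 .
\]
If $|\beta_j|\leq1/2$, then $|z|\leq\omega=o(r)$. So there is a vertical vector $w$ of length $O(r)$ with $dz(w)=z$ and $dr(w)=\omega/\omega'$. It satisfies $d\beta_j(w)=0$ and $d\sigma(w)=\sigma$, and we take $v_n=\tilde v_n+2cw/\rho_j$.

Finally, (4) implies (5) on a neighborhood of $Y_j$.
\end{proof}

\subsection{Bump functions}

We now work on $M\times\R_{>0}$, with coordinate $t$ on the second factor. We omit this factor from the notation for subsets of $M$. Given smooth positive functions $\eps_j$ on $Y_j\times\R_{>0}$, pulled back by $\pi_j$, define
\[
u_j=\frac{\rho_j}{\eps_j}-2,\qquad \chi_j=\chi(u_j),\qquad h_j=1-\sum_{i\leq j}\chi_i,
\]
\[
N_j=\{u_j\leq0\},\qquad S_j=N_j\cap\{h_j\geq0\}.
\]
We always take $\eps_j$ so small that $N_j$ lies in the interior of $T_j$, and extend $\chi_j$ by zero. Since $\chi_i>1$ near $Y_i$, the function $h_j$ is negative near $\ol Y_j$. It is smooth off $\ol Y_j$. Hence the \emph{shell} $S_j$ is closed and disjoint from $\ol Y_j$.

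A \emph{test map} is one of the following: the map from $M$ to a point, the function $\varphi$ on $\{\varphi\geq1\}$, or a map $(\pi_i,\rho_i)$ on $T_i\setminus Y_i$. Each is a submersion on strata.

\begin{prop}\label{prop radii}
There are functions $\eps_j<t$ with the following properties.
\begin{enumerate}
\item On $N_j$, the point $q$ is within distance $t$ of $\pi_j(q)$. On $S_j\cap\{\beta_j\leq1/4\}$, the codirection $[du_j]$ is within distance $t$ of $\lambda_j(\pi_jq)$, taken with $\tau=0$.
\item If $i<j$, then $\beta_i<1/4$ on $N_j\cap T_i$.
\item Let $G$ be a test map defined at $q$, and suppose $(q,t)\in S_l$ for all $l$ in a set $J$. If $G=(\pi_i,\rho_i)$, suppose also that $l>i$ for all $l\in J$. Then, with $t$ fixed, $(G,(u_l)_{l\in J})$ is a submersion at $q$ on the stratum of $q$.

If $J$ has a greatest element $j$, and $|\beta_j(q)|\leq1/2$, then $(G,(u_l)_{l\in J},\beta_j)$ is a submersion at $q$ on $M$.
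\end{enumerate}
\end{prop}

\begin{proof}
We choose the $\eps_j$ in order of nondecreasing $\dim Y_j$, always with $|d\eps_j|\leq1$. A locally finite sum of bump functions with small coefficients gives such an $\eps_j$, with $N_j$ inside any prescribed neighborhood of $Y_j\times\R_{>0}$. So it suffices to check each condition near $Y_j\times\R_{>0}$. On $N_j$ we have
\[
\eps_j\,du_j=d\rho_j-\pi_j^*\eta,\qquad|\eta|\leq2 .
\]
Parts (1) and (2) now follow from parts (3) and (2) of Lemma~\ref{lem tube}.

For (3), let $j$ be the last index of $J$ to be treated, and put $G'=(G,(u_l)_{l\in J\setminus j})$. Let $E$ be the intersection of the domain of $G$ with the shells $S_l$, $l\in J\setminus j$. It is closed near $Y_j\times\R_{>0}$. We claim that, at points of $E\setminus Y_j$ near this set, $(dG',d\rho_j-\pi_j^*\eta)$ is surjective on the tangent space of the stratum whenever $|\eta|\leq2$.

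Otherwise it fails along a sequence $(q_n,t_n,\eta_n)\to(y,t,\eta)$, with $y\in Y_j$ and all $q_n$ in one stratum. Then $(y,t)\in E$, so by induction $dG'$ is surjective on $T_yY_j$. The vectors of Lemma~\ref{lem tube}(4) have images tending to $(dG'(v),c-\eta(v))$, and these limits fill the target. So the map is surjective for large $n$, a contradiction. The same argument on $\ker d\beta_j$ proves the last assertion.
\end{proof}

\subsection{Normal forms}

Define
\[
\Sigma_j=\{h_j=0\},\qquad \Gamma=\bigcup_{j\in I}\{(e,[dh_j]):e\in\Sigma_j\}\subset S^*(M\times\R_{>0}).
\]
Let $L_j$ be the part of the $j$th sheet where $\chi_j>0$.

\begin{prop}\label{prop arb}
Each $\Sigma_j$ is a smooth closed hypersurface transverse to the slices of constant $t$, and $\Gamma$ is the disjoint union of the $L_j$. Near any point $e$ there are coordinates, including $t$, in which the germ of $\Gamma$ at each codirection over $e$ has the form $\Lambda_\cT\times\R^d$. The coordinate $t$ belongs to the factor $\R^d$.
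\end{prop}

\begin{proof}
Let $J=\{l:e\in S_l\}$. The $du_l$, $l\in J$, are independent along $M$ by Prop.~\ref{prop radii}(3).

Suppose $e\in\Sigma_j$. The indices $l\leq j$ with $e\in N_l$ belong to $J$, because $h_l\geq h_j$. They form a chain, by \eqref{eq order} and the choice of tubes. The other $\chi_l$, $l\leq j$, vanish near $e$. Let $o$ be the largest index in the chain with $\chi_o(e)>0$. At $e$ we have $h_o=0$, and $dh_j=dh_o$ is a combination, with positive coefficients, of those $du_l$ with $l\leq o$ and $\chi_l>0$. So it is nonzero along $M$, and its direction along $M$ determines $o$. This proves the first sentence.

The set $\cT=\{l\in J: l\geq o,\ h_l(e)=0\}$ is a tree with root $o$, and $u_l(e)=0$ at its other vertices. Put $x_o=h_o$, and $x_l=u_l$ for the other vertices. The sheets through $[dh_o]$ are given by the $h_l$, $l\in\cT$, and near $e$ these are exactly the functions \eqref{eq model}. Different roots $o$ have disjoint trees. All of the functions $x_l$ are triangular in the $u_l$, so together with $t$ they extend to a coordinate system.
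\end{proof}

Stratify $\Gamma$ by the components of the loci on which $\cT\subset I$ is constant. In the chart above, the central stratum is $\{0\}\times\R^d$. A nearby stratum, with tree $\cT'$ and root $o'$, is invariant under translation by $\R^d$. It is open in the submanifold of the sheet $o'$ cut out by $x_l=0$, $l\in\cT'\setminus o'$, and this submanifold contains the central stratum. Whitney's conditions follow. Thus $\Gamma$ and its reductions $\Gamma_t$ are Legendrian subvarieties.

The front of $\Gamma$ is also locally Whitney stratifiable, compatibly with the $\Sigma_j$, since \eqref{eq model} is definable in the o-minimal structure $\R_{\exp}$ \cite{DM}.

\subsection{Cutting holes}

The \emph{underside} $Z_j\subset L_j$ is the locus $\beta_j>1/4$. By Prop.~\ref{prop radii}(2), the tree at each of its points is the single vertex $j$. So $Z_j$ is smooth and open in $\Gamma$. Put
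\[
L_j^-=L_j\setminus Z_j,\qquad \Gamma^-=\bigcup_jL_j^- .
\]

\begin{lemma}\label{lem limit}
The limit points of $L_j^-$ over $t=0$ form the set $\ol\Lambda_j\times\{t=\tau=0\}$.
\end{lemma}

\begin{proof}
At a point of $L_j^-$, the covector $dh_j$ is a positive combination of the $du_i$ with $i\leq j$ and $\chi_i>0$. For all of these, $\beta_i\leq1/4$ by Prop.~\ref{prop radii}(2). So $[du_i]$ is within $t$ of $\lambda_i(\pi_iq)\in\ol\Lambda_j$. As $(q,t)\to(x,0)$, these codirections all tend to the unique point of $\ol\Lambda_j$ over $x$, and hence so does $[dh_j]$.

Conversely, let $y\in Y_j$. For small $t$, the $\chi_i$ with $i<j$ vanish near $y$. The point with $u_j=-1$ on the positive axis over $y$ then lifts to $L_j^-$, and its lift tends to $\lambda_j(y)$.
\end{proof}

To remain arboreal we must keep a thin collar of each underside. Choose a smooth function $\gamma$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$, with $\gamma'>0$ in between. Define a continuous function $g:\Gamma\to[0,1]$ by
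\[
g=\chi_j\,\gamma(\beta_j)\ \text{ on }Z_j,\qquad g=0\ \text{ on }\Gamma^- .
\]
Its zero set is $\Gamma^-$. By compactness, there is a smooth $\kappa:\R_{>0}\to(0,1)$ such that every point with $g\leq\kappa(t)$ and $\varphi\leq1/t$ is within distance $t$ of $\Gamma^-$.

\begin{defn}
The \emph{expansion} $\tilde\Lambda$ is the closure of $\{g\leq\kappa(t)\}\subset\Gamma$ in $S^*(M\times\R)$.
\end{defn}

\subsection{Flows}

Let $i\in I$ and $x\in Y_i$. A \emph{box} at $(i,x)$ is a set
\[
B\times(0,\delta),\qquad B=\{\pi_i\in O,\ \rho_i<b\},
\]
where $O\subset Y_i$ is a small ball around $x$ and $b$ is small. We take $\delta<b$ so small that $\chi_l$ vanishes on the box whenever $x\notin\ol Y_l$. By \eqref{eq order}, on the box we have
\[
h_j=1-\sum_{i\leq l\leq j}\chi_l\qquad\text{for all }j\geq i .
\]
The hypersurface $\Sigma_i$ divides the box into $C=\{\rho_i<\eps_i\}$ and $W=\{\rho_i>\eps_i\}$.

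\begin{lemma}\label{lem flows}
\begin{enumerate}
\item There is a vector field $v$ on $M\times\R_{>0}$, tangent to all $\Sigma_j$, with $v(t)=1$, and with $v(\varphi)=0$ where $\varphi\geq1$.
\item There is a vector field $v$ on $W$, tangent to all $\Sigma_j$ with $j>i$, which preserves $\pi_i$ and $t$ and has $v(\rho_i)=1$.
\item In either case, if tangency is required for only one $j$, the flow can be made to preserve $Z_j$.
\item The map $(t,g):\{0<g<1\}\to\R_{>0}\times(0,1)$ is a trivial fibration.
\end{enumerate}
\end{lemma}

By properness, the trajectories in (1) run through all $t>0$, and those in (2) through the whole interval $\eps_i<\rho_i<b$.

\begin{proof}
By Prop.~\ref{prop radii}(3) and a partition of unity, we may prescribe $v(t)$, the derivative of the relevant test map, and $v(u_l)$ along each of the relevant shells $S_l$. Prescribe $v(u_l)=\psi u_l^2$, so that $v(\chi_l)=-\psi\chi_l$ on $S_l$.

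For (1), do this for all $l$, with $\psi=0$. For (2), do it for $l>i$, with
\[
\psi=\frac{\chi'(u_i)}{\eps_i(1-\chi_i)},\qquad\text{so that also}\qquad v(1-\chi_i)=-\psi(1-\chi_i).
\]
In both cases $v(h_j)=-\psi h_j=0$ along $\Sigma_j$.

For (3), keep only the conditions with $l\leq j$, and add $v(\beta_j)=0$ on $S_j\cap\{|\beta_j|\leq1/2\}$. Then $v(g)=-\psi g$ on $Z_j$, so trajectories stay where $g>0$.

In case (1), this field moves $t$ and fixes $g$. As $\varphi$ is proper, (4) will follow if we can also move $g$ along $Z_j$ while fixing $t$, and fixing $\varphi$ where $\varphi\geq1$. Where $\beta_j<1/2$, vary $\beta_j$ and keep the $u_l$ fixed. Elsewhere $\chi_j=g<1$, so $\chi_l>0$ for some $l<j$, and we vary $\chi_j$ and $\chi_l$ in opposite directions. Both variations are possible by Prop.~\ref{prop radii}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}(1) and (2)]
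Part (1) follows from Lemma~\ref{lem limit} and the choice of $\kappa$.

For $t>0$, the set $\tilde\Lambda_t$ agrees with $\Gamma_t$ where $g<\kappa(t)$, and has a smooth boundary along $g=\kappa(t)$ by Lemma~\ref{lem flows}(4). So it is an arboreal Legendrian subvariety, and the same reasoning applies to $\tilde\Lambda$ over $t>0$.

The flow of Lemma~\ref{lem flows}(1) gives diffeomorphisms of $M$ carrying each $\Gamma_t$ to $\Gamma_1$. By Lemma~\ref{lem flows}(4), the images of the $\tilde\Lambda_t$ differ by an isotopy of $\Gamma_1$ supported in its smooth locus. A neighborhood of that locus is a neighborhood of the zero section in its $1$-jet bundle, and the isotopy lifts there to contactomorphisms.
\end{proof}

\section{Invariance of sheaves}\label{s inv}

\subsection{Singular support}

A \emph{sheaf} is a complex of sheaves of $k$-vector spaces. We impose no finiteness condition until Sect.~\ref{ss finite}. Equivalences of sheaves of categories may be checked on stalks. We use the following standard facts; see \cite{RS} for the extension of \cite{KS} to unbounded complexes.

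\begin{itemize}
\item[(F1)] If a codirection $p$ is isolated in $\ssupp(F)|_x$, there is a map $F_p\to F$, invertible at $p$, with $\ssupp(F_p)|_x=\{p\}$ \cite[6.1.4]{KS}. Applied to objects and to roofs of morphisms, this gives the usual presentation of $\mu\Sh_\Theta$ for a closed set $\Theta$ with finite fibers. It is the sheafification of $\Sh_\Theta/\Loc$, and its stalk $(\Sh_\Theta)_x/\Loc$ is the product of the corresponding quotients for the germs of $\Theta$ at its points over $x$.

\item[(F2)] If $\iota$ is the inclusion of a submanifold whose conormal misses $\ssupp(F)$, then $\iota^!F$ is locally $\iota^*F$ shifted by the codimension, and $\ssupp(\iota^*F)$ lies in the image of $\ssupp(F)$. On a product with an interval, a sheaf with singular support in $\{\tau=0\}$ is a pullback. For a constant sheaf $V$, we have $\ssupp\,\mathcal Hom(V,F)\subset\ssupp(F)$ and $\ssupp\,\mathcal Hom(F,V)\subset-\ssupp(F)$. See \cite[5.4.13, 5.4.5, 5.4.14]{KS}.

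\item[(F3)] Let $\iota$ be the inclusion of $\{s>0\}$, where $s$ is a submersion. If $[-ds]\notin\ssupp(F)$ along $s=0$, then $F\to\iota_*\iota^*F$ is invertible on $\{s\geq0\}$. For $F$ defined on $\{s>0\}$, the singular covectors of $\iota_*F$ along $s=0$ are limits of sums $\xi_n+c_n\,ds$, with $\xi_n$ singular for $F$ or zero, and $c_n\geq0$. The same holds for $\iota_!F$, with $c_n\leq0$ \cite[6.3.1]{KS}. Hence the singular covectors of the nearby cycles $(\iota_*F)|_{s=0}$ are limits of such $\xi_n$ modulo $ds$.

\item[(F4)] If an open subset of $\Theta$ is a connected smooth Legendrian, the support of a microlocal sheaf on $\Theta$ either contains it or misses it. This is involutivity \cite[6.5.2, 6.5.4]{KS}.

\item[(F5)] A sheaf whose singular support is conormal to a Whitney stratification is locally constant on the strata \cite[Prop.~4.8]{GPS}. By Thom's isotopy lemma \cite{Mather}, pushforward and $!$-restriction along inclusions of unions of strata preserve such sheaves, and preserve finiteness of their stalks. Their costalks are their compactly supported sections on small balls.
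\end{itemize}

By Lemma~\ref{lem flows}(4), each component of each slice of $Z_j$ contains points with $g>\kappa(t)$. So by (F4), no category in Theorem~\ref{thm main}(3) changes if we replace the prolonged family $\tilde\Lambda$ by
\[
\Theta=\Gamma^-\cup(\Lambda\times\R_{\leq0}).
\]
Call an open and closed part of $\Theta$, over an open subset of $M\times\R$, a \emph{branch}. Put
\[
\Theta^i=\bigcup_{j\geq i}\big(L_j^-\cup(\Lambda_j\times\R_{\leq0})\big).
\]
By Lemma~\ref{lem limit}, for $x\in Y_i$ this is a branch near $(x,0)$, whose only codirection over $(x,0)$ is $\lambda_i(x)$.

\subsection{Three lemmas}

\begin{lemma}\label{lem product}
The following restrictions are equivalences, both for $\Sh$ and for $\mu\Sh$.
\begin{enumerate}
\item With supports in $\Theta$, restriction from $U\times\Delta$ to a slice $U\times\{t\}$. Here $\Delta\subset\R_{>0}$ is an open interval, and $U$ is $M$ or $U_s=\{\varphi<s\}$ with $s>1$.
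\item With supports in $\Theta^i$, restriction from $W$ to $\{a<\rho_i<a'\}$. Here $\eps_i\leq a<a'\leq b$ are continuous functions on $O\times(0,\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First allow supports in $\Gamma$, respectively in $\bigcup_{j>i}L_j$. The flows of Lemma~\ref{lem flows} make these sets products with an interval, so the claims follow from (F2) and (F1). It remains to impose that the support miss each $Z_j$. By Lemma~\ref{lem flows}(3), every point of $Z_j$ is joined within $Z_j$ to the smaller set. So by (F4) the condition can be tested there.
\end{proof}

\begin{lemma}\label{lem cross}
For a branch $\Theta'$ over $U\times(-\delta,\delta)$, restriction is an equivalence
\[
\Sh_{\Theta'}(U\times(-\delta,\delta))\xrightarrow{\ \sim\ }\Sh_{\Theta'}(U\times(0,\delta)).
\]
\end{lemma}

\begin{proof}
Let $\iota$ be the inclusion of $\{t>0\}$ in $\{t\geq0\}$. By (F2), and by (F3) with $s=\pm t$, an object $F$ on the left is the pullback of $\iota_*(F|_{t>0})$ along $t\mapsto\max(t,0)$. Both operations are fully faithful, and hence so is restriction.

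Given $F$ on the right, pull it back along $\theta(t,s)=(t+\sqrt{t^2+s^2})/2$ for $s>0$, and take nearby cycles at $s=0$. The result agrees with $F$ for $t>0$. By (F3), its singular covectors over $t\leq0$ are limits of $\xi_n+\tau_n(\partial_t\theta)\,dt$, where $\xi_n+\tau_n\,dt$ is singular for $F$ at times tending to $0$. Now $|\partial_t\theta|\leq1$, the set $\Theta'$ is closed, and $\tau=0$ on $\Theta'$ at time $0$. So these limits lie in $\Theta'_0\times\{\tau=0\}$, as required.
\end{proof}

\begin{lemma}\label{lem loc}
Let $\Theta'$ be a branch, and let $\cC$ be a stalk of $\Sh_{\Theta'}$ or of $\Sh_{\Theta'_0}$. Let $\cC^\circ\subset\cC$ consist of the $F$ with $\Hom(F,V)=0$ for all constant $V$.
\begin{enumerate}
\item Each $F\in\cC$ lies in a triangle $F^\circ\to F\to V$, with $F^\circ\in\cC^\circ$ and $V$ constant. Hence $\cC^\circ\simeq\cC/\Loc$.
\item Let $\ell$ be an arc through the point, in a slice of constant $t$, whose negative half misses the front. Suppose all codirections of the branch over the point are positive on $\ell$. Then $\cC^\circ$ consists of the germs that vanish on the negative half of $\ell$.
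\item If $(\mu\Sh_{\Theta'})_{(x,0)}\to(\mu\Sh_{\Theta'_0})_x$ is an equivalence, so is $(\Sh_{\Theta'})_{(x,0)}\to(\Sh_{\Theta'_0})_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fact (F5) applies to $\cC$, except for the stalks of $\Sh_{\Theta'}$ at points $(x,0)$. When it applies, Verdier duality identifies $\Hom(F,V)$, up to a shift, with maps from the costalk of $F$ to $V$. This proves (1), and shows that $\cC^\circ$ consists of the germs with zero costalk. In (2), the sheaf $\ell^!F$ is a shift of $\ell^*F$ and has only positive singular covectors, by (F2). So its costalk is a shift of its stalk on the negative half.

At $(x,0)$, suppose one of $F,F'$ is constant. Let $\iota$ be the inclusion of $t=0$. Applying (F2) to $F'$ and to $\mathcal Hom(F,F')$ in the identity
\[
\iota^!\mathcal Hom(F,F')\simeq\mathcal Hom(\iota^*F,\iota^!F'),
\]
we see that restriction preserves $\Hom(F,F')$. So the map $\iota^*F\to V$ of (1) lifts to $F$, and (1) and (2) follow from the case already treated.

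In (3), restriction respects the decompositions of (1), is an equivalence on both factors, and preserves morphisms between them. It is therefore an equivalence.
\end{proof}

\subsection{Specialization}

\begin{prop}\label{prop stalk}
For $i\in I$ and $x\in Y_i$, both restrictions
\[
\operatorname*{colim}_{B,\,\delta}\ \mu\Sh_{\Theta^i}(B\times(0,\delta))\longleftarrow(\mu\Sh_{\Theta^i})_{(x,0)}\longrightarrow(\mu\Sh_{\Theta^i_0})_x
\]
are equivalences, where the colimit is over shrinking boxes.
\end{prop}

\begin{proof}
Let $P=\{\beta_i>1/4\}\subset B$. The front of $\Theta^i$ misses $P\times(-\delta,\delta)$, by Lemma~\ref{lem tube}(2) and Prop.~\ref{prop radii}(2). It also misses $C$, where $h_j<0$ for all $j\geq i$.

Write $\Sh^\circ$ for sheaves that vanish over $P$. In each region below, the part over $P$ is connected by Lemma~\ref{lem tube}(1), so this condition can be tested at one point. On the box it is equivalent to vanishing on $C$, since $C$ is connected and meets $P\times(0,\delta)$. By Lemma~\ref{lem loc}, applied to the axis, the middle and right terms of the proposition are the stalks of $\Sh^\circ$.

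\medskip
\emph{(Step 1) Restriction from the box to $W$ is an equivalence on $\Sh^\circ_{\Theta^i}$.}

Let $\iota$ be the inclusion of $W=\{u_i>-1\}$. Over the box, the set $\bigcup_{j\geq i}L_j$ is closed, and its only codirection along $\Sigma_i$ is $[du_i]$. So by (F3), a sheaf $F$ vanishing on $C$ equals $\iota_*\iota^*F$.

Conversely, let $F\in\Sh^\circ_{\Theta^i}(W)$. Its singular codirections tend to $[du_i]$ on approaching $\Sigma_i$, so by (F3) the sheaf $\iota_*F$ has no other singular codirection there. It vanishes over $P$, so its singular support misses $Z_i$ and lies in $\Theta^i$.

\medskip
\emph{(Step 2) The left arrow is an equivalence.}

On the box, consider the subsheaf of $\Sh_{\Theta^i}$ of objects vanishing on $C$. Its map to $\mu\Sh_{\Theta^i}$ is an equivalence at each point of $\ol C$: on $C$ both are zero, and on $\Sigma_i$ Lemma~\ref{lem loc} applies. By Lemma~\ref{lem product}(2) with $a=\eps_i$, each of the two has the same sections over the box as over $\ol C$. Thus
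\[
\Sh^\circ_{\Theta^i}(B\times(0,\delta))\simeq\mu\Sh_{\Theta^i}(B\times(0,\delta)),
\]
and Lemma~\ref{lem cross} completes the step.

\medskip
\emph{(Step 3) The right arrow is an equivalence.}

We use descending induction on $i$. For small $c>0$, let $K$ be the disc $\{\pi_i=x,\ \rho_i\leq c\}$ and let $A$ be its boundary sphere. Consider the square of restrictions
\[
\begin{CD}
\Sh^\circ_{\Theta^i}(K\times0) @>>> \Sh^\circ_{\Theta^i}(A\times0)\\
@VVV @VVV\\
\Sh^\circ_{\Theta^i_0}(K) @>>> \Sh^\circ_{\Theta^i_0}(A).
\end{CD}
\]

The top arrow is an equivalence. Indeed, by Lemma~\ref{lem cross} it is a colimit of restrictions from a box to its part $\{a<\rho_i<b\}$, with $\delta<a<c<b$. Step 1 and Lemma~\ref{lem product}(2) apply to these.

The right arrow is an equivalence. Every codirection of $\Theta_0^i$ over $A$ lies in some $\Lambda_j$ with $j>i$. So by induction, (F1) and Lemma~\ref{lem loc}(3), restriction is an equivalence on the stalk of $\Sh_{\Theta^i}$ at each point of $A\times0$.

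The bottom arrow is fully faithful. A sheaf in $\Sh^\circ_{\Theta_0^i}(B)$ has zero costalks along $Y_i$, as in Lemma~\ref{lem loc}. Its $!$-restriction to $Y_i$ is locally constant, and hence zero. So the sheaf is the pushforward of its restriction to $B\setminus Y_i$. By Lemma~\ref{lem tube}(5) and the isotopy lemma, $B\setminus Y_i$ is the stratified product $A\times O\times(0,b)$, so morphisms are determined near $A$.

The square now shows that the bottom arrow is also essentially surjective. Hence the left arrow is an equivalence, and we let $c\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}(3), without constructibility]
Let $\cE$ be $\Sh_\Theta$ or $\mu\Sh_\Theta$. By Lemma~\ref{lem cross}, (F1) and the left arrow of Prop.~\ref{prop stalk}, $\cE|_{t\geq0}$ is the pushforward of $\cE|_{t>0}$. Lemma~\ref{lem product}(1) then gives the theorem for $t>0$.

It also shows that $\cE(U_s\times[0,\delta))$ is independent of $\delta\in(0,\infty]$. Each $\ol U_s$ is compact, so for $s<s'$ there are interleaving functors
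\[
\cE(U_{s'}\times\R_{\geq0})\longrightarrow\cE(\ol U_s\times0)\longrightarrow\cE(U_s\times\R_{\geq0}).
\]
Taking the limit over $s$ gives $\cE(M\times\R_{\geq0})\simeq\cE(M\times0)$. Finally, the right arrow of Prop.~\ref{prop stalk} and Lemma~\ref{lem loc}(3) identify $\cE|_{M\times0}$ with $\mu\Sh_\Lambda$ or $\Sh_\Lambda$. This is the case $t=0$.
\end{proof}

\subsection{Constructibility}\label{ss finite}

On a slice, or over $t>0$, fact (F5) shows that a sheaf is locally constructible exactly when its stalks are finite-dimensional. A microlocal sheaf is constructible when its local representatives $F^\circ$ are, and this can be checked one codirection at a time. By Lemma~\ref{lem loc}(1), a sheaf on a connected open set is constructible if and only if it is microlocally constructible and one of its stalks is finite-dimensional.

Let $F$ be a germ at $(x,0)$ of a sheaf or microlocal sheaf on a branch. We claim that $F|_{t=0}$ is constructible if and only if $F|_{t>0}$ is. The claim for sheaves follows from that for microlocal sheaves, by comparing stalks at a point off the front.

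For microlocal sheaves on $\Theta^i$, use descending induction on $i$, and represent $F$ in $\Sh^\circ_{\Theta^i}(K\times0)$. The proof of Prop.~\ref{prop stalk} recovers each of $F|_{t=0}$ and $F|_{t>0}$ from its restriction near $A$, by extension along a product followed by pushforward. These operations preserve constructibility by (F5), and near $A$ the claim holds by induction.

The flow of Lemma~\ref{lem flows}(1) preserves constructibility and preserves each relatively compact set $U_s$. So if one slice of an object over $M\times\R_{\geq0}$ is constructible, all of its slices are. The equivalences therefore restrict to constructible objects, which completes the proof of Theorem~\ref{thm main}.

\section{Appendix: subanalytic data}

The expansion depends on choices made in the following order: the tubes and the functions $\omega$, then the radii $\eps_j$ by nondecreasing dimension, then $\kappa$. For subanalytic data these can be made explicit.

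\begin{prop}
Suppose $M$ is a small ball in $\R^n$ and the $\Lambda_j$ are subanalytic in $S^*\R^n$. Then $\tilde\Lambda$ can be chosen to be a Legendrian subvariety of $S^*(M\times\R)$.
\end{prop}

\begin{proof}
We work in the o-minimal structure $\R_{\mathrm{an},\exp}$. There, finitely many definable sets have a compatible Whitney stratification, and a definable function of one variable is eventually bounded by an iterated exponential $\exp_N$ \cite{DM}. Also, every closed definable set is the zero set of a smooth definable function \cite{Fischer}.

Take $\varphi$ and $\gamma$ definable. Use Euclidean normal tubes with subanalytic radii, and the connections given by orthogonal projection on $\ker z$. Then $\bar m$ can be taken subanalytic, so the \L ojasiewicz inequality lets us take $\omega(r)=r^{1+a}$ for a small rational $a>0$.

Let $\psi\geq0$ be a smooth definable function whose zero set is the frontier of $Y_j$ in $\R^n$. Then $Q=1/\psi+t+1/t$ is proper on $Y_j\times\R_{>0}$. Prop.~\ref{prop radii} requires $|d\eps_j|\leq1$, together with a definable upper bound on $\eps_j$ that is bounded away from zero on compact sets. Both requirements hold for $\eps_j=1/\exp_N(Q)$ with $N$ large. Likewise we may take $\kappa=1/\exp_N(t+1/t)$.

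Now $\tilde\Lambda$ is a finite union of definable isotropic submanifolds. Any Whitney stratification compatible with them has isotropic strata.
\end{proof}

\end{document}
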